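# $\mathcal{PT}$-symmetric branched optical lattices: Exact phase diagram and vertex-induced instability of solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Schrödinger operator with the potential $V_0(\cos^2x+iW_0\sin2x)$, $|W_0|<1/2$, has a real spectrum on a star graph with three or more edges and arbitrary vertex weights. For $V_0>0$ two inequalities are necessary and sufficient. One bounds $|W_0|$ by a threshold $W_c(V_0)$ that is independent of the graph. The other bounds the deviation of the weights from the known sum rule by a strictly positive amount, so the sum rule is not necessary. We prove that $0.18<W_c(6)<0.19$ and that $W_c\sim16\sqrt{V_0}\,e^{-2\sqrt{V_0}}$ in deep lattices. If the vertex is moved by half a period, the spectrum is real for all $|W_0|<1/2$ and all weights. Above $W_c$, solitons far from the vertex can be unstable even though the sum rule holds.

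## I. Introduction

A non-Hermitian Hamiltonian can have a real spectrum when it is $\mathcal{PT}$-symmetric, as Bender and Boettcher observed [1]. Optics realizes such Hamiltonians through an even refractive index and an odd gain–loss profile. The standard periodic example [2,3] is
$$V(x)=V_0(\cos^2x+iW_0\sin2x).\tag{1}$$
On the line, its bands become complex above $|W_0|=1/2$. Below this point, an imaginary shift of the coordinate turns it into the Mathieu potential [4].

Boundaries can lower the threshold. Bendix *et al.* [5] found that surface states make the real phase exponentially fragile. Longhi [6] related the edge states of truncated tight-binding lattices to a Dirichlet problem on one period. Cavalcanti *et al.* [7] computed the Dirichlet and Neumann exceptional lines of (1) on one period numerically. They observed that the lowest levels collide first and that the sign of $V_0$ matters. Exponentially small thresholds for a pair of levels in a double well were proved in [8].

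Branched waveguides are modeled by metric graphs, where a sum rule for the vertex weights lets solitons of the line pass through the vertex [9,10]. Tojakhmadova, Akhmadjanov and Akramov [11] placed the lattice (1) on a four-edge star. For $V_0=6$ they found a transition at $W_0\approx0.185$ numerically. They also proposed that the sum rule decides both the reality of the spectrum below this point and the stability of solitons. A discrete counterpart was studied in [12].

In this paper we solve the linear problem of [11] for all stars with at least three edges, all weights and all lattice depths. The weights enter through one number $\kappa\in(-1,1)$, and the sum rule is $\kappa=0$. For $V_0>0$ and $|W_0|<1/2$ we prove that the spectrum is real if and only if
$$|W_0|\le W_c(V_0)\quad\text{and}\quad|\kappa|\le\kappa_*(V_0,W_0).\tag{2}$$
Here $W_c$ is fixed by the second band and $\kappa_*$ by the first. Since $\kappa_*>0$, a small violation of the sum rule does not produce complex eigenvalues. For $V_0<0$ no condition is needed. The proof also establishes the two observations of [7] for the Dirichlet problem with $|W_0|<1/2$.

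Section II treats the unbranched lattice, and Section III derives the reality conditions on the graph. Section IV shows that the transition point is unique and evaluates it. Solitons are discussed in Section V, and Section VI concludes.

## II. $\mathcal{PT}$-symmetric lattices

Stationary states $e^{-i\mu t}\psi(x)$ obey $H\psi=\mu\psi$, where $H=-\partial_x^2-V$ and $V_0\neq0$. Complex conjugation reverses $W_0$, and the case $W_0=0$ is self-adjoint, so we take $0<W_0<1/2$. Put
$$a=\mu+\frac{V_0}2,\qquad q=\frac{V_0}4\sqrt{1-4W_0^2},\qquad\tanh2\tau=2W_0 .$$
As in [4], the variable $z=x-i\tau$ gives $y''+(a+2q\cos2z)y=0$. Let $y_1,y_2$ be the solutions with data $(1,0)$ and $(0,1)$ at $z=0$, and set
$$\Delta=y_1(\pi)=y_2'(\pi),\quad s_0=y_2(\pi),\quad c_0=y_1'(\pi),\quad\sigma^2=1-\Delta^2=-s_0c_0 .$$

We use the following classical facts [13].

- The zeros $-2|q|<E_0<E_1<\cdots$ of $\sigma^2$ are real and simple. They bound the bands $I_n=[E_{2n-2},E_{2n-1}]$, on which we take $\sigma\ge0$. The maximum of $\sigma$ on each band is $1$.
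- Both $s_0$ and $c_0$ are positive for $a<E_0$.
- The zeros of $s_0$ are simple, and there is one at an edge of each finite gap. For $q<0$ it is the lower edge.

We count $(-\infty,E_0)$ as a gap, and we count zeros with multiplicity.

*Transfer matrix.* On the imaginary axis $z=it$ the equation becomes
$$y_{tt}=(a+U)y,\qquad U(t)=2q\cosh2t.\tag{3}$$
Let $C,S$ be its solutions with data $(1,0)$ and $(0,1)$ at $t=0$. Unless stated otherwise, they are evaluated at $t=\tau$. The fundamental matrix of $y_1,y_2$ at $z=-i\tau$ is $\begin{pmatrix}C&-iS\\ iC'&S'\end{pmatrix}$. Conjugating $\begin{pmatrix}\Delta&s_0\\ c_0&\Delta\end{pmatrix}$ by it gives the transfer matrix from $x=0$ to $x=\pi$:
$$M=\begin{pmatrix}\Delta-id&s\\ c&\Delta+id\end{pmatrix},\qquad
\begin{aligned}s&=s_0C^2+c_0S^2,\\ c&=s_0C'^2+c_0S'^2,\\ d&=s_0CC'+c_0SS'.\end{aligned}\tag{4}$$
The functions $s,c,d$ are entire in $a$ and real on the real axis, and $sc=d^2-\sigma^2$. The zeros of $s$ and $c$ are the Dirichlet and Neumann eigenvalues on $(0,\pi)$.

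Let $\Gamma_N$ be the circle $|a|=(N+\frac12)^2$. The standard large-$a$ estimates, which hold for complex potentials [14], show that $d/\sigma\to0$ on $\Gamma_N$. For large $N$ they also show that $s$ has $N$ zeros inside $\Gamma_N$, while $\sigma^2$ has $2N+1$.

In an open gap, $s_0$ and $c_0$ have the same sign, and by (4) this is the sign of $s$. For $V_0<0$ this sign alternates from gap to gap. Hence $s$ has a zero in every band, and the count shows that **all zeros of $s$ are real when $V_0<0$.**

*A Wronskian identity.* For the rest of this section let $V_0>0$. Put $\zeta=\sqrt q\,e^t$, so that $U=\zeta^2+q^2/\zeta^2$. Let $f(t)$ be the solution of (3) with
$$f\sim(\pi/2\zeta)^{1/2}e^{-\zeta}\quad(t\to+\infty),\qquad f_0=f(0),\quad f_1=-f'(0).$$

Treating $a+q^2/\zeta^2$ as a perturbation of the equation for the Bessel function $K_0(\zeta)$ gives a Volterra equation with positive kernel. Its iteration shows that $f$ is entire in $a$, with $|f|\le K_\nu(\zeta)$ and $|f'|\le\zeta|K_\nu'(\zeta)|$ for $\nu^2=|a|+q^2/\zeta^2$. Thus $f$ and $f'$ have order at most $1/2$ in $a$, as do $C,C',S,S'$ and $\sigma^2$. By Hadamard's theorem, each is a constant times the product over its zeros.

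The zeros of $f(t)$ and $f'(t)$ are the negatives of the Dirichlet and Neumann eigenvalues of $L=-\partial_t^2+U$ on $(t,\infty)$. They lie below $-2q$. For $a>-2q$, convexity gives $f>0>f'$ and $C,C',S,S'>0$.

The asymptotic form of $f$ holds for $|\arg\zeta|<3\pi/2$ [15, Ch. 7]. Therefore $f(t-i\pi)\sim i(\pi/2\zeta)^{1/2}e^{\zeta}$, and the Wronskian of $f(t)$ and $f(t-i\pi)$ is $i\pi$. Equivalently, $y(z)=f(-iz)$ and $y(z+\pi)$ have Wronskian $\pi$. Evaluating it at $z=0$, where $y=f_0$ and $y'=if_1$, gives
$$u+v=\pi,\qquad uv=-\sigma^2f_0^2f_1^2,\qquad u:=s_0f_1^2,\quad v:=c_0f_0^2.\tag{5}$$
Relations of this kind are familiar as quantum Wronskians in the ODE/IM correspondence [16], including for the modified Mathieu equation [17].

Equation (5) and the sign of $s_0$ imply:

- $u>-v>0$ inside odd bands;
- $v>-u>0$ inside even bands;
- $s_0,c_0\ge0$, not both zero, elsewhere on the real axis.

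In particular, the zeros of $s_0$ are the edges of the even bands, and $d>0$ at every band edge.

*Dirichlet eigenvalues.* Let $a>-2q$, and put $p=f_0C/(f_1S)$ and $\tilde p=f_1S'/(f_0C')$. Since $f(\pm\tau)=f_0C\mp f_1S>0$, we have $p>1$. Integrating the derivative of the Wronskian of $f(r+\tau)$ and $f(r-\tau)$ over $r>0$ gives
$$\gamma:=\frac{f_1^2SS'-f_0^2CC'}{f_0f_1}=2q\sinh2\tau\int_0^\infty\sinh2r\,\frac{f(r+\tau)f(r-\tau)}{f_0f_1}\,dr.\tag{6}$$
Hence $\gamma>0$, which means $\tilde p>p$.

The central quantity is
$$R(a)=\frac\pi2\int_{-\tau}^{\tau}\frac{dt}{f(t)^2}=\frac{\pi p}{f_0f_1(p^2-1)},\tag{7}$$
where the integral is evaluated using $(S/f)'=f_0/f^2$. Equations (4), (5) and (7) give
$$s=\frac{S^2}{f_0^2}(up^2+v),\qquad c=\frac{C'^2}{f_1^2}(v\tilde p^2+u),$$
$$(up^2+v)(vp^2+u)=f_0^2f_1^2(p^2-1)^2(R^2-\sigma^2).\tag{8}$$

It follows that $s>0$ on the real axis outside the interiors of the even bands. Inside an even band, $c>0$ and $s$ is a positive multiple of $R-\sigma$. Inside an odd band, $\sigma\ge R$ implies $vp^2+u\le0$, and hence $c<0$. In every band, therefore,
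$$\sigma\ge R\quad\Longrightarrow\quad sc\le0.\tag{9}$$

By the product formula, $\ln f(t)$ is increasing and concave in $a>-2q$. So $R$ is decreasing, and it is log-convex by Hölder's inequality. Moreover,
$$(\ln\sigma)''=-\tfrac12\sum_j(a-E_j)^{-2}<0 .$$
Thus $\ln(\sigma/R)$ has a negative second derivative in each band and tends to $-\infty$ at the edges. An even band contains two zeros of $s$ if $\sigma\ge R$ somewhere in it, and none otherwise.

Suppose that
$$\max_{I_2}\frac{\sigma}{R}\ge1.\tag{10}$$
Then $R<1$ on all higher bands, so each of them contains a point where $\sigma=1>R$. For large even $N$ this gives $N$ real zeros inside $\Gamma_N$. If (10) fails, there are at most $N-2$. Hence **for $V_0>0$, all zeros of $s$ are real if and only if (10) holds.**

## III. Branched $\mathcal{PT}$-symmetric lattices

Consider $n_-\ge1$ edges $(-\infty,0]$ and $n_+\ge1$ edges $[0,\infty)$, with $n_-+n_+\ge3$. The operator $H$ acts in $L^2$ of the graph, with the vertex conditions of [11]:
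$$\alpha_{\pm j}\psi_{\pm j}(0)\ \text{is the same on all edges},\qquad\sum_j\frac{\psi_{-j}'(0)}{\alpha_{-j}}=\sum_j\frac{\psi_j'(0)}{\alpha_j}.\tag{11}$$
The weights are real and nonzero. Define
$$A_\pm=\sum_j\alpha_{\pm j}^{-2},\qquad\kappa=\frac{A_+-A_-}{A_++A_-}.$$

*Reduction.* As is usual for star graphs (see, e.g., [10]), rotate the edge components on each side so that the first is $\Phi_\pm=A_\pm^{-1/2}\sum_j\psi_{\pm j}/\alpha_{\pm j}$. The other components vanish at the vertex. Thus $H$ is an orthogonal sum of $n_\pm-1$ Dirichlet operators $H_\pm$ on the half-lines and one operator $H_\kappa$ with
$$\frac{\Phi_+(0)}{\sqrt{A_+}}=\frac{\Phi_-(0)}{\sqrt{A_-}},\qquad\sqrt{A_+}\,\Phi_+'(0)=\sqrt{A_-}\,\Phi_-'(0).$$

For nonreal $a$ we have $\Delta\notin[-1,1]$. Then $M$ has eigenvalues $\Delta\pm\rho$, where $\rho^2=-\sigma^2$ and $|\Delta+\rho|<1$. The corresponding Floquet solutions $\phi_\pm$ decay exponentially at $\pm\infty$. For each block they either satisfy the vertex conditions and give an eigenfunction, or they give an exponentially decaying Green function.

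One of $\phi_\pm(0)$ vanishes exactly when $s(a)=0$. Since $\mathcal{PT}$ exchanges $H_+$ and $H_-$, a conjugate pair of zeros of $s$ gives one eigenvalue to each of them.

For $H_\kappa$ the eigenvalue condition is $A_+\phi_+'\phi_-=A_-\phi_+\phi_-'$ at $x=0$. The spectral projection of $M$ onto the data of $\phi_+$ is $(M-\Delta+\rho)/2\rho$. Its diagonal shows that $\phi_+\phi_-'$ and $-\phi_+'\phi_-$ are the same nonzero multiple of $\rho-id$ and $\rho+id$, respectively. The condition becomes $\rho+i\kappa d=0$.

Conjugation of $a$ exchanges the zeros of $\rho+i\kappa d$ and $\rho-i\kappa d$. The product of these functions is
$$F=\kappa^2d^2-\sigma^2=\kappa^2sc-(1-\kappa^2)\sigma^2.\tag{12}$$
Each conjugate pair of nonreal zeros of $F$ therefore gives one eigenvalue of $H_\kappa$. At least one Dirichlet block is present, so **the spectrum is real if and only if $s$ and $F$ have only real zeros.**

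*Sufficiency.* By Rouché's theorem, $F$ has $2N+1$ zeros inside $\Gamma_N$ for large $N$. It is positive in the open gaps and negative at the point $(N+\frac12)^2\in I_{N+1}$. So one of these zeros lies in $I_{N+1}$, and each of $I_1,\dots,I_N$ contains at least two if $F\le0$ somewhere in it. When this happens in every band, all zeros of $F$ are real.

For $V_0<0$, every band contains a zero of $s$, and $F\le0$ there by (12). Hence **for $V_0<0$ the spectrum is real for all weights and all $|W_0|<1/2$.** Since $V(x+\pi/2)=V_0-V(x)$, this case describes a lattice with $V_0>0$ whose vertex has been moved by half a period.

Now let $V_0>0$ and assume (10). By (9) and (12), $F$ is negative somewhere in every $I_n$ with $n\ge2$. It is nonpositive somewhere in $I_1$ exactly when
$$|\kappa|\le\kappa_*:=\max_{I_1}\frac{\sigma}{|d|}\in(0,\infty].\tag{13}$$
Thus (10) and (13) together give a real spectrum.

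*Necessity.* We already know that (10) is necessary. Suppose that (10) holds and (13) fails. We must show that the two zeros missing from $I_1$ do not reappear in another band.

Call a function $G$ *dominated* if $|G(b+iy)|\le|G(b)|$ for all real $y$ and all $b$ in the interior of $I_2$. For real $x$, the ratio $|b+iy-x|/|b-x|$ decreases as $|b-x|$ grows. A quotient of products with real zeros is therefore dominated if each zero of the numerator can be matched with a separate zero of the denominator that is no farther from $b$.

Put $P=CC'/f_1^2$ and $Q=SS'/f_0^2$. Equations (4)–(6) give
$$d=\frac\pi2(P+Q)+\frac{(v-u)\gamma}{2f_0f_1},\qquad(v-u)^2=\pi^2+4\sigma^2f_0^2f_1^2 .$$
Hence
$$\left|\frac d\sigma\right|\le\frac\pi2\left|\frac P\sigma\right|+\frac\pi2\left|\frac Q\sigma\right|+|\gamma|\left(1+\frac{\pi^2}{4|\sigma f_0f_1|^2}\right)^{1/2},\tag{14}$$
with equality inside $I_2$. The function $1/(\sigma f_0f_1)$ is clearly dominated.

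For $P$ and $Q$, let $\varepsilon_n^{XY}$ be the eigenvalues of $L$ on $(0,\tau)$, with condition $X$ at $0$ and $Y$ at $\tau$, each Dirichlet ($D$) or Neumann ($N$). Let $\varepsilon_n^X$ be the eigenvalues on $(0,\infty)$. The zeros of $C,C',S,S',f_1,f_0$ are the negatives of $\varepsilon^{ND},\varepsilon^{NN},\varepsilon^{DD},\varepsilon^{DN},\varepsilon^N,\varepsilon^D$, respectively. The min–max principle gives
$$\varepsilon_{n+1}^{XN}\ge\varepsilon_n^{XD}\ge\varepsilon_n^X .$$
This matches every zero of the numerator of $P$ or $Q$ except $-\varepsilon_1^{XN}<-2q$. In $P^2/\sigma^2$ and $Q^2/\sigma^2$ that zero is double, and we match it with $E_0$ and $E_1$. So $P/\sigma$ and $Q/\sigma$ are dominated.

In (6), the zeros of $f(r+\tau)f(r-\tau)$ come from the Dirichlet spectrum of $L$ on $\mathbb R\setminus[\tau-r,\tau+r]$. Those of $f_0f_1$ come from its spectrum on $\mathbb R$. By min–max the integrand is dominated. It is positive on $I_2$, so $\gamma$ is dominated too. By (14), $d/\sigma$ is dominated.

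Choose $b\in I_2$ with $F(b)<0$. Then $|\kappa d|<|\sigma|$ on the whole line $\operatorname{Re}a=b$, and also on $\Gamma_N$ for large $N$. By Rouché's theorem, $F$ has as many zeros to the left of this line as $\sigma^2$, namely three.

The function $\ln|d/\sigma|$ is harmonic near the interior of $I_2$ and has a vertical maximum at each point there. It is therefore convex along $I_2$. It tends to $+\infty$ at $E_2$ and is below $-\ln|\kappa|$ at $b$. Hence $F$ has exactly one zero in $[E_2,b)$, and this zero is simple. Since (13) fails, $F>0$ to the left of $E_2$. The other two zeros are nonreal.

We conclude that **for $V_0>0$ the spectrum is real if and only if (10) and (13) hold.** If only (13) fails, the zero count shows that there is exactly one nonreal eigenvalue.

As $W_0\to0$, we have $d\to0$ uniformly on $I_1$, so $\kappa_*\to\infty$. For weak gain and loss, every choice of weights gives a real spectrum.

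## IV. Phase transition point of branched lattices

Let $V_0>0$. Both $q$ and $\tau$ change with $W_0$, so it remains to show that (10) holds on a single interval of $W_0$.

*Uniqueness.* Let $T=-\partial_x^2-\frac{V_0}2\cos2x$ on $(0,\pi)$ with Dirichlet conditions. Let $Y=\sin2x$ and $g=V_0W_0$. The zeros of $s$ are the eigenvalues of $T-igY$.

The eigenvalues $\theta_1<\theta_2<\cdots$ of $T$ belong alternately to its parts $T_e$ and $T_o$, which act on functions even and odd about $\pi/2$. By Section II, $\theta_2=E_3(V_0/4)$, where $E_j(q)$ denotes a band edge as a function of $q$. Writing $\psi=\psi_e+i\psi_o$ gives
$$(T_e-a)\psi_e=-gY\psi_o,\qquad(T_o-a)\psi_o=gY\psi_e.\tag{15}$$

For real $a<\theta_2$, this system is equivalent to $K\psi_e=0$, where
$$K=T_e-a+g^2Y(T_o-a)^{-1}Y.$$
Only the lowest eigenvalue $k(a,g)$ of $K$ can be nonpositive. It is continuous, nondecreasing in $g$, and positive for $a\le\theta_1$. Thus $s$ has a real zero below $\theta_2$ if and only if
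$$k(a,g)\le0\quad\text{for some }a<\theta_2.\tag{16}$$
Property (16) persists when $g$ decreases. We show that it is equivalent to (10).

First, $\theta_2$ is never a zero of $s$ for $g>0$. At $a=\theta_2$ and $q=V_0/4$, the eigenfunction of $T$ is $\chi=y_2$, which is positive on $(0,\pi/2)$. There $s_0=0$ and $\Delta=1$, and $c_0>0$ by (5). The solution $\eta=y_1-\frac12c_0y_2$ satisfies $\eta(\pi)=\eta(0)$ and $\eta'(\pi)=-\eta'(0)$, so it is even about $\pi/2$. Differentiating the equation for $\chi$ shows that $w=(\eta-\chi')/V_0$ obeys
$$(T_e-\theta_2)w=Y\chi,\qquad w(0)=0,\qquad w'(0)=-\frac{c_0}{2V_0}<0 .$$
Since $(\chi w'-\chi'w)'=-Y\chi^2$, the ratio $w/\chi$ decreases on $(0,\pi/2)$. Hence $w<0$ there, and $\langle w,(T_e-\theta_2)w\rangle<0$.

The form of $T_e-\theta_2$ is nondegenerate and has one negative direction. It is therefore positive definite on the form-orthogonal complement of $w$, which is $(Y\chi)^\perp$. But (15) with $a=\theta_2$ implies $\psi_e\perp Y\chi$ and
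$$\langle\psi_e,(T_e-\theta_2)\psi_e\rangle=-\langle\psi_o,(T_o-\theta_2)\psi_o\rangle\le0 .$$
This forces $\psi_e=0$, and then $\psi_o=0$.

Now assume (10), and decrease $\tau$ to zero at fixed $q$. By (7), condition (10) persists, and the smaller zero of $s$ in $I_2$ moves continuously to $E_2(q)$. Meanwhile $\theta_2=E_3(q\cosh2\tau)$ tends to $E_3(q)>E_2(q)$. The two never meet, so the zero was below $\theta_2$ from the start. This gives (16).

Conversely, $E_3(q)$ is the lowest Dirichlet eigenvalue of $-\partial_x^2-2q\cos2x$ on $(0,\pi/2)$. That eigenvalue is concave and even in $q$, so $\theta_2\le E_3(q)$. A real zero of $s$ below $\theta_2$ must then lie in $I_2$, which gives (10).

Condition (10) is closed, and it holds for small $W_0$ because $R\to0$. Hence **there is a number $W_c(V_0)\in(0,1/2]$ such that (10) holds exactly for $W_0\le W_c$.** Together with Section III, this proves (2). If $W_c<1/2$, it is the exceptional point at which $\max_{I_2}\sigma/R=1$ and the two lowest zeros of $s$ merge.

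*Shallow lattices.* We have $|V-V_0/2|\le V_0/2$. The zeros of $s$ and $c$ therefore lie in discs of radius $V_0/2$ about $n^2$, with $n\ge1$ and $n\ge0$, respectively. When the discs are disjoint, each contains one zero, which is real by conjugation symmetry. Thus **$W_c=1/2$ for $V_0<3$.**

For $V_0<1$, the function $c$ has a real zero below $1/2<1-2q\le E_2$. There $\sigma^2=d^2$, so this zero lies inside $I_1$ and $\kappa_*\ge1$. **For $V_0<1$, all weights give a real spectrum for all $|W_0|<1/2$.**

*The lattice $V_0=6$.* Let $\chi_1,\chi_2$ be the first two normalized eigenfunctions of $T$, and put
$$\delta=\theta_2-\theta_1,\qquad m=|\langle\chi_1,Y\chi_2\rangle|,\qquad r_j=\|Y\chi_j\|^2-m^2 .$$
Testing $K$ on $\chi_1$ at $a=\theta_2-gm$ shows that (16) holds if
$$2gm+\frac{g^2r_1}{\theta_4-\theta_2}\le\delta.\tag{17}$$

For the opposite bound, let $\theta_1<a<\theta_2$ and keep only the $\chi_2$ term of $(T_o-a)^{-1}$. This bounds $K$ from below by a rank-one perturbation of $T_e-a$. That operator is positive if
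$$\theta_2-a+g^2\langle Y\chi_2,(T_e-a)^{-1}Y\chi_2\rangle<0 .$$
The inner product is at most $-m^2/(a-\theta_1)+r_2/(\theta_3-\theta_2)$. Maximizing over $a$, we find that (16) fails if
$$2gm-\frac{g^2r_2}{\theta_3-\theta_2}>\delta.\tag{18}$$

For $V_0=6$, use the normalized basis $\sqrt{2/\pi}\sin nx$. Each parity block of $T$ is tridiagonal, with off-diagonal entries $-3/2$ and diagonal entries $n^2$, except $5/2$ for $n=1$. By min–max, $\theta_4\ge13$. Likewise $\theta_3$ is at least the lowest eigenvalue of $\begin{pmatrix}9&-3/2\\-3/2&22\end{pmatrix}$, which exceeds $8.8$.

Take the trial vectors
$$(1,\ 0.2227,\ 0.0147,\ 0.0005)\quad\text{for }n=1,3,5,7,$$
$$(1,\ 0.1238,\ 0.0058,\ 0.00014)\quad\text{for }n=2,4,6,8 .$$
Direct substitution gives residual norms below $0.002$ at $a=2.166$ and $a=3.814$, respectively. Hence $1.644<\delta<1.652$, and the normalized trial vectors are within $4\times10^{-4}$ of $\chi_1$ and $\chi_2$.

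The matrix elements of $Y$ between opposite parities are
$$Y_{ln}=\frac4\pi\left[\frac1{4-(l-n)^2}-\frac1{4-(l+n)^2}\right],$$
and $Y^2=(1-\cos4x)/2$. For $m$, $\|Y\chi_1\|^2$ and $\|Y\chi_2\|^2$, the trial vectors give $0.7482$, $0.5990$ and $0.7434$. Therefore $0.747<m<0.750$, $r_1<0.05$ and $r_2<0.19$.

At $g=1.08$ the left side of (17) is below $1.63$. At $g=1.14$ the left side of (18) exceeds $1.653$. Consequently
$$0.18<W_c(6)<0.19,\tag{19}$$
in agreement with the numerical value of [11].

*Deep lattices.* Let $h=\sqrt q\to\infty$. On a fixed band $I_n$ one has $a=-2h^2+2h(2n-1)+O(1)$ [13, §28.8]. For fixed $\xi\ge1$ and $t\ge\xi/(2\sqrt h)$, the Liouville–Green theorem [15, Ch. 6] gives
$$f=\left(\frac{\pi}{4h\sinh t}\right)^{1/2}e^{-2h\cosh t}\coth^{\,n-1/2}\!\frac t2\;\bigl[1+O(\xi^{-2})+o(1)\bigr].$$
Indeed, both the error-control integral and the neglected phase terms are bounded by a constant times $\int_t^\infty\cosh^2r\,(h\sinh^3r)^{-1}dr$.

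In the variable $\xi=2\sqrt h\,t$, equation (3) tends to $f_{\xi\xi}=(\xi^2/4+n-\frac12)f$. Put $\mathcal N_n^2=2\pi(16h)^{n-1}e^{-4h}$. By the estimate above, the solutions $f/\mathcal N_n$ are bounded on a fixed $\xi$-interval, and each limit behaves as $\xi^{-n}e^{-\xi^2/4}$ at infinity. So they converge locally in $C^1$ to the parabolic cylinder function $D_{-n}(\xi)$, uniformly for $a\in I_n$. Since $D_{-2}(0)=1$ and $D_{-1}'(0)=-1$,
$$f_0^2\sim32\pi h\,e^{-4h}\ \text{ on }I_2,\qquad f_1^2\sim8\pi h\,e^{-4h}\ \text{ on }I_1 .$$

Take $W_0=O(\sqrt{V_0}\,e^{-2\sqrt{V_0}})$. Then $\tau\sim W_0$ and $4h=2\sqrt{V_0}+o(1)$. On $I_2$ we get $R\sim\pi\tau/f_0^2$. On $I_1$, equation (5) gives $u\to\pi$ and $v=O(f_0^2f_1^2)$, so $d=uP+vQ\sim2\pi h\tau/f_1^2$. Using $\max\sigma=1$ and the uniqueness of the threshold, we obtain
$$W_c\sim16\sqrt{V_0}\,e^{-2\sqrt{V_0}},\qquad\kappa_*\sim\frac{4e^{-2\sqrt{V_0}}}{|W_0|}\qquad(V_0\to\infty).\tag{20}$$
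The second relation is uniform for $0<|W_0|\le W_c$. Even at the transition point, the permitted violation of the sum rule is asymptotically $1/(4\sqrt{V_0})$.

## V. Solitons in $\mathcal{PT}$-symmetric branched lattices

We now consider
$$i\partial_t\Psi_{\pm j}+\partial_x^2\Psi_{\pm j}+V\Psi_{\pm j}+\beta_{\pm j}|\Psi_{\pm j}|^2\Psi_{\pm j}=0,$$
with $\beta_{\pm j}>0$, $\alpha_{\pm j}=\sqrt{\beta_{\pm j}}$ and $\kappa=0$. Let $e^{-i\mu t}\varphi(x)$, with real $\mu$, be any localized solution on the line with unit nonlinearity. Such solutions are studied in [3,18]. As in [9], the functions $\psi_{\pm j}=\beta_{\pm j}^{-1/2}\varphi$ satisfy (11) and form a soliton on the graph. The same is true of every translate $\varphi(x-l\pi)$, $l\in\mathbb Z$.

The linearized equation has the same coefficients on all edges of one side. The rotation of Section III therefore splits the stability problem $i\mathcal L\omega=\lambda\omega$ into the problem on the line and $n_\pm-1$ Dirichlet problems with
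$$\mathcal L_\pm=\begin{pmatrix}\mu-H_\pm+2|\varphi|^2&\varphi^2\\-\varphi^{*2}&-(\mu-H_\pm^*+2|\varphi|^2)\end{pmatrix}.$$

Let $n_\pm\ge2$, $V_0>0$ and $W_c<|W_0|<1/2$. By Section III, one of $H_\pm$ has an isolated eigenvalue $\mu_0$ of finite multiplicity with $\operatorname{Im}\mu_0>0$. Call the corresponding half-line $J$. For $\varphi=0$, the stability problem on $J$ has the isolated eigenvalue $\lambda_0=i(\mu-\mu_0)$, and $\operatorname{Re}\lambda_0=\operatorname{Im}\mu_0>0$.

Surround $\lambda_0$ by a small circle in the right half-plane, and let $\Lambda$ be the maximum of the resolvent norm on it. The terms containing $\varphi$ have norm at most $3\sup_J|\varphi|^2$. If
$$3\Lambda\sup_J|\varphi|^2<1,\tag{21}$$
the Neumann series converges on the circle, and the Riesz projection keeps its rank. An unstable eigenvalue then remains inside the circle.

Translates of $\varphi$ away from $J$ eventually satisfy (21), however small the circle is. Hence **every soliton of the line becomes linearly unstable on the graph when it is placed far enough from the vertex on the side opposite to $J$.** One of its growth rates tends to $\operatorname{Im}\mu_0$.

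By (19), this applies for $V_0=6$ and $0.19\le|W_0|<0.5$. That range includes the value $W_0=0.45$, where [11] found a stable soliton centered at the vertex. The stability seen there depends on the position of the soliton and does not follow from the sum rule alone.

## VI. Conclusions

We have obtained a necessary and sufficient condition for a branched $\mathcal{PT}$-symmetric lattice with $|W_0|<1/2$ to have a real spectrum. When the vertex lies at a maximum of the refractive index, the condition is (2). The threshold $W_c$ comes from modes that vanish at the vertex, so no choice of weights can raise it. The weights destroy the real spectrum only when their imbalance exceeds the positive bound (13).

In deep lattices the threshold is exponentially small. Placing the vertex at a minimum of the refractive index restores the full range $|W_0|<1/2$ for every depth and all weights.

In the nonlinear regime, the linear threshold also produces unstable solitons under the sum rule. We have not settled the stability of solitons centered at the vertex, or the existence of solitons for $\kappa\ne0$.
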